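# A short proof of the scaling limit of discrete fractional Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nitti and Schweiger proved that, for every $s\ge0$, the discrete fractional Gaussian field on a bounded Lipschitz domain converges in law to the continuum field in all Besov spaces of regularity below $s-d/2$. We give a short proof that uses no finite difference error estimate, no elliptic regularity and no tightness criterion. We build all the lattice fields from one white noise. Convergence against a test function then follows from weak compactness and Fatou's lemma, and convergence in Besov norm follows by dominated convergence. The proof gives convergence in mean and needs only a continuous boundary.

## 1. Introduction

### Setting

Fix $d\ge1$ and $s\ge0$, and put $\gamma=s-d/2$. Let $\Omega\subset\mathbb R^d$ be a nonempty bounded open set with *continuous boundary*: near each boundary point, after a rotation, $\Omega$ is the region above the graph of a continuous function. This includes all bounded Lipschitz domains.

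Throughout, $0<h\le1$, and constants do not depend on $h$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\mathbb R^d)$, and $\langle\cdot,\cdot\rangle$ for the distributional pairing. The Fourier transform is $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. All integrals in $\xi$ are taken against $(2\pi)^{-d}d\xi$.

Put $\Omega_h=\Omega\cap h\mathbb Z^d$ and $Q_h=[-\pi/h,\pi/h)^d$. The nearest-neighbour operator $-\Delta_h$ has symbol $M_h(\xi)^2=4h^{-2}\sum_i\sin^2(h\xi_i/2)$, and

$$\tfrac2\pi|\xi|\le M_h(\xi)\le|\xi|\quad\text{on }Q_h,\qquad M_h(\xi)\to|\xi|\quad\text{as }h\to0. \tag{1}$$

We identify a finitely supported function $v:h\mathbb Z^d\to\mathbb R$ with the measure $h^d\sum_xv(x)\delta_x$, whose total variation is $\|v\|_{TV}=h^d\sum_x|v(x)|$. Then $\hat v$ is the usual lattice Fourier transform, which is periodic with period cell $Q_h$. For such $v$, and for $u\in H^s(\mathbb R^d)$, define $A_hv,\,Au\in L^2(\mathbb R^d)$ by

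$$\widehat{A_hv}=\mathbf 1_{Q_h}M_h^s\,\hat v,\qquad \widehat{Au}=|\xi|^s\,\hat u .$$

Thus $\|A_hv\|^2=h^d\sum_xv(x)(-\Delta_h)^sv(x)$. Let

$$V_h=\{v:\ v=0\text{ off }\Omega_h\},\qquad V=\{u\in H^s(\mathbb R^d):\ \operatorname{supp}u\subset\overline\Omega\}.$$

The *discrete field* $\varphi_h$ is the Gaussian vector in $V_h$ with density proportional to $\exp(-\frac12\|A_hv\|^2)$. The *continuum field* $\varphi$ is the random tempered distribution for which $\langle\varphi,f\rangle$, for each Schwartz function $f\in\mathcal S$, is a centred Gaussian with standard deviation

$$\sup\{\langle w,f\rangle:\ w\in C_c^\infty(\Omega),\ \|Aw\|\le1\}. \tag{2}$$

These are the fields of [DS]. Omitting the factor $(2\pi)^{-d}$ from the energies only multiplies both fields by the same constant.

Let $\Theta\in L^1(\mathbb R^d)$ have compact support and integral $1$. Put $\Theta_h=h^{-d}\Theta(\cdot/h)$ and define the interpolation $I_hv=\Theta_h*v$. We shall use the condition

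$$|\hat\Theta(\xi)|\le C\,\big(M_1(\xi)/|\xi|\big)^k. \tag{3}$$

The hypothesis in [DS] has $(\sum_i\sin^2\xi_i)^{1/2}$ in place of $M_1(\xi)$. It implies (3), since $|\sin a|\le2|\sin(a/2)|$.

As in [DS], $\hat B^\sigma_{p,q}$ denotes the closure of $C_c^\infty(\mathbb R^d)$ in the Besov space $B^\sigma_{p,q}(\mathbb R^d)$. For a bounded open set $D$ and $\sigma\ge0$, the space $\dot H^\sigma(D)$ is the closure of $C_c^\infty(D)$ in the norm $\|g\|_{\dot H^\sigma}=(\int|\xi|^{2\sigma}|\hat g|^2)^{1/2}$, and $\dot H^{-\sigma}(D)$ is its dual.

**Theorem.**

**(a)** *For every $f\in\mathcal S$, the variable $\langle I_h\varphi_h,f\rangle$ converges in law to $\langle\varphi,f\rangle$ as $h\to0$.*

**(b)** *Suppose that (3) holds for some $k>s+d/2$. Then all the fields can be defined on one probability space so that*

$$\mathbb E\,\|I_h\varphi_h-\varphi\|_{\mathcal X}\to0\qquad\text{as }h\to0$$

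*for each of the following spaces $\mathcal X$:*

- *$\hat B^\sigma_{p,q}$, for $\sigma<\gamma$ and $p,q\in[1,\infty]$;*
- *$\dot H^\sigma(D)$, for $\sigma<\gamma$ and bounded open $D\supset\overline\Omega$, where $I_h\varphi_h$ is supported in $D$ for small $h$;*
- *$C^{m,\alpha}(\mathbb R^d)$, for integers $m\ge0$ and $0<\alpha<1$ with $m+\alpha<\gamma$.*

*In particular, $I_h\varphi_h\to\varphi$ in law in each of these spaces.*

### Previous results

The scaling limit for $s=1$ is classical; see [Sh]. For $s<1$, convergence as distributions of a related discretisation is treated in [LSSW, §12] using random walks. Cipriani, Dan and Hazra [CDH] treated $s=2$.

The best previous result is due to De Nitti and Schweiger [DS, Theorems 1.1 and 1.2]. They proved (a) and the convergence in law in (b) for all $s\ge0$ on Lipschitz domains. I know of no other proof in this generality. Their proof has four main parts:

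1. an error estimate for the finite difference scheme, based on Poisson summation and a five-term decomposition;
2. $H^{s+\kappa}$ regularity for the Dirichlet problem, obtained from interpolation theory on Lipschitz domains and a stability theorem for invertible operators;
3. a second five-term decomposition, with auxiliary mollifiers, to compare variances;
4. the wavelet tightness criterion of Furlan and Mourrat [FM], checked by Fourier estimates in several regimes.

### What is new

The contribution is the proof in Sections 2–4, which needs none of these four parts. Beyond basic analysis, it quotes only the textbook properties of Besov spaces listed in Section 4. It also gives convergence in mean, allows continuous boundaries, and constructs $\varphi$ along the way.

Section 5 and the appendix are not needed for the Theorem. They recover the other two results stated in the introduction of [DS], on the maximum and on the finite difference error. Section 5 also shows that the Theorem fails at the endpoint $\sigma=\gamma$ left open there.

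The individual tools are classical. Compactness proofs for difference schemes go back to Courant, Friedrichs and Lewy [CFL], and Proposition 4 follows the pattern of Mosco convergence [Mo]. Coupling through a common noise is used for spectrally defined fields in [CK] and on the torus in [DHKS]. The periodisation in Lemma 5 is in the style of Strang and Fix [SF]. Computing moments of Littlewood–Paley blocks is standard in stochastic PDE; see [MWX].

## 2. Three elementary lemmas

The first two lemmas are known; see [DS, Lemma A.2] and [McL, Theorem 3.29]. We include the usual proofs.

**Lemma 1 (Poincaré inequality).** *We have $\|v\|_{TV}\le C\|A_hv\|$ for $v\in V_h$, and $\|u\|_{H^s}\le C\|Au\|$ for $u\in V$. This holds for every bounded open set $\Omega$.*

*Proof.* Put $N^2=\int_{Q_h}|\hat v|^2=h^d\sum_xv(x)^2$. Since $h^d\,\#\Omega_h\le C$, Cauchy–Schwarz gives $\sup|\hat v|\le\|v\|_{TV}\le CN$. So for a small $\varepsilon>0$ independent of $h$, the ball $|\xi|<\varepsilon$ contributes at most $N^2/2$ to the integral. On the rest of $Q_h$ we have $M_h\ge2\varepsilon/\pi$. Hence $N^2/2\le C\|A_hv\|^2$. The same argument with $N=\|u\|$ gives $\|u\|\le C\|Au\|$. ∎

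**Lemma 2 (density).** *$C_c^\infty(\Omega)$ is dense in $V$.*

*Proof.* By a smooth partition of unity, we may assume that $u\in V$ has compact support either in $\Omega$ or in a chart where $\Omega=\{x_d>g(x_1,\dots,x_{d-1})\}$. In the second case, the translate of $u$ by a small $\varepsilon>0$ in the $x_d$ direction has compact support in $\Omega$, and it tends to $u$ in $H^s$ as $\varepsilon\to0$. Now mollify. ∎

Below, weak convergence of measures means convergence against continuous functions on $\overline\Omega$.

**Lemma 3 (sampling).** *Let $w\in C_c^\infty(\Omega)$, and let $w_h\in V_h$ be its restriction to $h\mathbb Z^d$. Then $w_h\to w$ weakly as measures, and $A_hw_h\to Aw$ in $L^2$.*

*Proof.* The first claim is the convergence of Riemann sums. In particular $\hat w_h\to\hat w$ pointwise, so $\widehat{A_hw_h}\to\widehat{Aw}$ pointwise by (1). Difference quotients of $w$ are bounded by its derivatives, so for every integer $n\ge0$,

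$$M_h^{2n}|\hat w_h|\le\|\Delta_h^nw_h\|_{TV}\le C_n .$$

By (1), it follows that $|\widehat{A_hw_h}|\le C_n(1+|\xi|)^{s-2n}$. Take $n$ large and apply dominated convergence. ∎

## 3. The coupling and part (a)

Let $W$ be a white noise, that is, a linear isometry from $L^2(\mathbb R^d)$ to a space of centred Gaussian variables. Choose a basis $(e_i)$ of $V_h$ for which the functions $A_he_i$ are orthonormal. Then

$$\varphi_h=\sum_iW(A_he_i)\,e_i$$

has the law of the discrete field. Write $X_h=I_h\varphi_h$. For $f\in\mathcal S$ we have

$$\langle X_h,f\rangle=W(T_hf),\qquad\text{where}\quad T_hf=\sum_i\langle I_he_i,f\rangle\,A_he_i .$$

The function $T_hf$ lies in $A_hV_h$ and satisfies

$$(T_hf,A_hv)=\langle I_hv,f\rangle\qquad(v\in V_h). \tag{4}$$

Fix $R\ge1$ such that $\overline\Omega+h\operatorname{supp}\Theta\subset\{|y|\le R\}$ for all $h\le1$. By (4) and Lemma 1,

$$\|T_hf\|=\sup_{v\in V_h,\ \|A_hv\|\le1}\langle I_hv,f\rangle\ \le\ C\sup_{|y|\le R}|f(y)|. \tag{5}$$

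By Lemma 1, $V$ is a Hilbert space under the norm $\|Au\|$. The Riesz representation theorem gives a unique $Tf\in AV$ with

$$(Tf,Aw)=\langle w,f\rangle\qquad(w\in V). \tag{6}$$

By Lemma 2, the equations with $w\in C_c^\infty(\Omega)$ already determine $Tf$ within $AV$, and $\|Tf\|$ equals the supremum (2).

**Proposition 4.** *For every $f\in\mathcal S$, we have $T_hf\to Tf$ in $L^2$ as $h\to0$.*

*Proof.* It suffices to show that every sequence $h\to0$ has a subsequence along which this holds. Write $T_hf=A_hv_h$ with $v_h\in V_h$. By (5) and Lemma 1, both $\|A_hv_h\|$ and $\|v_h\|_{TV}$ are bounded. Along a subsequence, $v_h$ therefore converges weakly to a finite signed measure $u$ on $\overline\Omega$.

Then $\hat v_h\to\hat u$ pointwise, and so $\widehat{A_hv_h}\to|\xi|^s\hat u$ pointwise. Fatou's lemma gives $|\xi|^s\hat u\in L^2$. Since $\hat u$ is bounded, $u\in H^s$, and hence $u\in V$. A bounded sequence in $L^2$ that converges pointwise also converges weakly, so

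$$T_hf\rightharpoonup Au\quad\text{in }L^2 .$$

To identify the limit, note that $\langle I_hv,f\rangle=\langle v,f_h\rangle$, where $f_h=\Theta_h(-\,\cdot)*f$ tends to $f$ uniformly. Take $v=w_h$ in (4), with $w\in C_c^\infty(\Omega)$. Lemma 3 lets us pass to the limit and obtain $(Au,Aw)=\langle w,f\rangle$. Thus $Au=Tf$.

Finally, take $v=v_h$ in (4) and $w=u$ in (6):

$$\|T_hf\|^2=\langle v_h,f_h\rangle\to\langle u,f\rangle=\|Tf\|^2 .$$

Weak convergence and convergence of norms imply strong convergence. ∎

It follows that $\langle X_h,f\rangle\to W(Tf)$ in $L^2(\mathbb P)$. The limit is a centred Gaussian with standard deviation (2). **This proves part (a).**

## 4. Part (b)

Assume now that (3) holds with $k>s+d/2$. We use this only in the following lemma.

**Lemma 5.** *We have $\|AI_hv\|\le C\|A_hv\|$ for $v\in V_h$.*

*Proof.* Since $M_1(\eta)\le\min(|\eta|,2\sqrt d)$, we have

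$$\frac{M_h(\xi)}{|\xi|}=\frac{M_1(h\xi)}{|h\xi|}\le\frac C{1+h|\xi|}.$$

Splitting the exponent in (3) as $s+(k-s)$ gives

$$|\xi|^s\,|\hat\Theta(h\xi)|\le C\,M_h(\xi)^s\,(1+h|\xi|)^{s-k}. \tag{7}$$

Now $\widehat{I_hv}(\xi)=\hat\Theta(h\xi)\hat v(\xi)$, and $M_h^s\hat v$ is periodic. On the cell $Q_h+2\pi n/h$, for $n\in\mathbb Z^d$, we have $h|\xi|\ge\pi|n|$. Summing over the cells,

$$\|AI_hv\|^2\le C\sum_{n\in\mathbb Z^d}(1+|n|)^{2(s-k)}\int_{Q_h}M_h^{2s}|\hat v|^2 .$$

The series converges because $2(k-s)>d$. ∎

**Besov spaces.** Let $(K_j)_{j\ge0}$ be the usual real Littlewood–Paley kernels. Thus $K_0\in\mathcal S$, and $K_j=2^{jd}K(2^j\cdot)$ for $j\ge1$, where $\hat K$ is smooth and supported in an annulus. By definition,

$$\|g\|_{B^t_{p,q}}=\big\|\big(2^{jt}\|K_j*g\|_{L^p}\big)_{j\ge0}\big\|_{\ell^q}.$$

We use the following standard facts [Tr, Chapter 2], in which $1\le p<\infty$ and $1\le q\le\infty$.

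- **(B1)** $B^t_{p,p}$ is a Banach space, continuously embedded in $\mathcal S'$, in which $C_c^\infty$ is dense.
- **(B2)** $B^t_{p,p}$ embeds continuously in $B^\sigma_{p,q}$ if $\sigma<t$, and in $B^\sigma_{\infty,q}$ if $\sigma<t-d/p$.
- **(B3)** $B^\sigma_{2,2}=H^\sigma$, and $B^{m+\alpha}_{\infty,\infty}=C^{m,\alpha}$ for $0<\alpha<1$, with equivalent norms.

**Step 1: a dominating function.** Put $f_{j,x}=K_j(x-\cdot)$, so that $(K_j*X_h)(x)=W(T_hf_{j,x})$. We claim that

$$\|T_hf_{j,x}\|\le C\,2^{-j\gamma}(1+|x|)^{-d-1}\qquad\text{for all }h,j,x. \tag{8}$$

If $|x|\ge2R$, then (5) and the rapid decay of the kernels give the bound $C_n2^{jd}(2^j|x|)^{-n}$ for every $n$. Taking $n\ge d+1+|\gamma|$ gives (8). If $|x|<2R$ and $j=0$, then (8) is immediate from (5). If $|x|<2R$ and $j\ge1$, then Cauchy–Schwarz and Lemma 5 give

$$\langle I_hv,f_{j,x}\rangle\le\|AI_hv\|\Big(\int|\xi|^{-2s}|\hat K(2^{-j}\xi)|^2\Big)^{1/2}\le C\,2^{j(d/2-s)}\|A_hv\|,$$

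and (8) follows from the equality in (5).

**Step 2: dominated convergence.** Fix $t<\gamma$ and $1\le p<\infty$. Let $c_p$ be the $p$-th absolute moment of a standard Gaussian. By Tonelli's theorem,

$$\mathbb E\,\|X_h-X_{h'}\|_{B^t_{p,p}}^p=c_p\sum_{j\ge0}\int_{\mathbb R^d}2^{jtp}\,\|T_hf_{j,x}-T_{h'}f_{j,x}\|^p\,dx . \tag{9}$$

By (8), the integrand is at most $C2^{j(t-\gamma)p}(1+|x|)^{-(d+1)p}$, which is summable in $j$ and integrable in $x$. The same computation for a single field shows that $X_h\in L^p(\mathbb P;B^t_{p,p})$.

By Proposition 4, the integrand in (9) tends to $0$ for each $(j,x)$ as $h,h'\to0$. So $(X_h)$ is Cauchy in $L^p(\mathbb P;B^t_{p,p})$. Call its limit $\varphi$.

For each $f\in\mathcal S$, Proposition 4 gives $\langle\varphi,f\rangle=W(Tf)$ almost surely. Hence $\varphi$ is the continuum field. It does not depend on $(t,p)$, because countably many test functions determine a distribution. It is supported in $\overline\Omega$, because $X_h$ is supported in $\overline\Omega+h\operatorname{supp}\Theta$.

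**Step 3: embeddings.** Given $\sigma<\gamma$, choose $t\in(\sigma,\gamma)$. By (B1) and (B2), every space $\hat B^\sigma_{p,q}$ contains some $B^t_{P,P}$ with $P<\infty$, with continuous inclusion: take $P=p$ if $p<\infty$, and $P$ large otherwise. This proves (b) for Besov spaces. By (B3), it also gives convergence in mean in $C^{m,\alpha}(\mathbb R^d)$ and in $H^\sigma(\mathbb R^d)$.

For small $h$, both $X_h$ and $\varphi$ have compact support in $D$. If $\sigma\ge0$, mollification shows that they belong to $\dot H^\sigma(D)$, whose norm is bounded by the $H^\sigma$ norm. If $\sigma<0$, apply Lemma 1 to $D$ with exponent $|\sigma|$. By duality, $\|g\|_{\dot H^\sigma(D)}\le C\|g\|_{H^\sigma}$. In both cases we obtain convergence in mean in $\dot H^\sigma(D)$.

**This completes the proof of the Theorem.** ∎

## 5. The maximum and the endpoint

We first recover [DS, Corollary 1.4].

**Corollary 6.** *If $d<2s$, then $\max_{\Omega_h}\varphi_h$ converges in law to $\max\varphi$, which is not almost surely constant.*

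*Proof.* Let $\Theta$ be the $k$-fold convolution of the indicator of $[-\frac12,\frac12)^d$, where $k>s+d/2$ is an integer. Then $\hat\Theta(\xi)=\prod_i(2\sin(\xi_i/2)/\xi_i)^k$. Keeping only the factor with the largest $|\xi_i|$ proves (3). By the Theorem, $\max X_h\to\max\varphi$ in mean.

Let $D_h$ be the largest value of $|\varphi_h(x)-\varphi_h(y)|$ over neighbours $x,y\in h\mathbb Z^d$. The integer translates of $\Theta$ are nonnegative and sum to $1$. So $X_h(z)$ is a convex combination of values of $\varphi_h$ within distance $Ch$ of $z$, and $|\max X_h-\max_{h\mathbb Z^d}\varphi_h|\le CD_h$. For small $h$, some point of $\Omega_h$ has a neighbour outside $\Omega_h$, where $\varphi_h$ vanishes. Hence also

$$\big|\max X_h-\max\nolimits_{\Omega_h}\varphi_h\big|\le CD_h .$$

Fix $0<\beta<\min(1,\gamma)$. For $v\in V_h$ and neighbours $x,y$, Fourier inversion gives

$$|v(x)-v(y)|\le2h^\beta\int_{Q_h}|\xi|^\beta|\hat v|\le Ch^\beta\|A_hv\| .$$

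Here we used Lemma 1 on $|\xi|\le1$, and (1) with Cauchy–Schwarz on $|\xi|>1$. So each increment of $\varphi_h$ is a centred Gaussian with standard deviation at most $Ch^\beta$. Only $O(h^{-d})$ increments are nonzero. Therefore $\mathbb ED_h^p\le C_ph^{\beta p-d}\to0$ for $p>d/\beta$, which proves the convergence.

Finally, $\max\varphi$ is finite and dominates the nondegenerate Gaussian $\langle\varphi,f\rangle$ for any probability density $f\in C_c^\infty(\Omega)$. So it is not constant. ∎

In [DS], the case $\sigma=\gamma$, $p<\infty$, $q=\infty$ is left open. The Theorem does not extend to it.

**Proposition 7.** *There are no $p,q\in[1,\infty]$ for which $\varphi\in\hat B^\gamma_{p,q}$ almost surely.*

*Proof.* Fix a ball $U$ with $\overline U\subset\Omega$, and a function $w\in C_c^\infty(\mathbb R^d)$ with $\langle w,K\rangle=1$. For $x\in U$ and large $j$, the function $w_{j,x}=w(2^j(x-\cdot))$ lies in $C_c^\infty(\Omega)$. It satisfies $\langle w_{j,x},f_{j,x}\rangle=1$ and $\|Aw_{j,x}\|=2^{j\gamma}\|Aw\|$. Together with (6), (8) and Proposition 4, this gives

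$$0<c\le2^{j\gamma}\|Tf_{j,x}\|\le C.$$

Thus $Z_j=2^{j\gamma}\int_U|K_j*\varphi|\,dx$ is bounded in $L^2(\mathbb P)$, and $\liminf\mathbb EZ_j>0$. So $Z_j$ cannot tend to $0$ almost surely. On the other hand, $2^{j\gamma}\|K_j*g\|_{L^p}\to0$ for $g\in C_c^\infty$, and hence for all $g\in\hat B^\gamma_{p,q}$. By Hölder's inequality, $\varphi\in\hat B^\gamma_{p,q}$ would force $Z_j\to0$. ∎

## Appendix. The finite difference estimate

The error estimate [DS, Theorem 1.3] was not used above. Since it is of independent interest, we prove it in the same notation.

**Proposition 8.** *Let $\Omega$ be Lipschitz, let $0<s<t\le s+2$, and put $r=t-s$. Let $\Theta,\theta\in L^1$ be even and compactly supported, with integral $1$. Assume that (3) holds with $k\ge s$ and $k>d/2+2s-t$. Assume also that $|\hat\theta(\xi)|\le C(1+|\xi|)^{-l}$ with $l\ge0$ and $l>d/2-t$. Write $S_hg$ for the restriction of $\theta_h*g$ to $h\mathbb Z^d$, where $\theta_h=h^{-d}\theta(\cdot/h)$.*

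*Let $u\in H^t(\mathbb R^d)$ vanish outside $\Omega$, and put $f=(-\Delta)^su$. Let $u_h\in V_h$ solve $(-\Delta_h)^su_h=\Theta_h*f$ on $\Omega_h$. Then*

$$\|A_h(S_hu-u_h)\|\le Ch^r\|u\|_{\dot H^t}.$$

Here $f=(-\Delta)^su$ on all of $\mathbb R^d$, which is how the identity is used in the proof in [DS]. Requiring it only in $\Omega$ would not suffice, because $\Theta_h*f$ also sees values of $f$ just outside $\Omega$.

*Proof.* Put $\delta=h^r\|u\|_{\dot H^t}$. By evenness, Taylor's theorem and $r\le2$,

$$\hat\theta(h\xi),\quad\hat\Theta(h\xi),\quad(M_h(\xi)/|\xi|)^s\qquad\text{are all }1+O\big((h|\xi|)^r\big)\text{ on }Q_h. \tag{10}$$

*(i) For compactly supported $g\in H^t$, we have $\|A_hS_hg-Ag\|\le Ch^r\|g\|_{\dot H^t}$.*

The function $\hat\theta(h\xi)\hat g(\xi)$ is integrable, since $l+t>d/2$. With $\xi_n=\xi+2\pi n/h$, Poisson summation gives

$$\widehat{S_hg}(\xi)=\sum_{n\in\mathbb Z^d}\hat\theta(h\xi_n)\hat g(\xi_n)\quad\text{almost everywhere}.$$

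For the term $n=0$, use the bound $\big|\mathbf 1_{Q_h}M_h^s\hat\theta(h\xi)-|\xi|^s\big|\le Ch^r|\xi|^t$. It holds on $Q_h$ by (10), and off $Q_h$ because $h|\xi|\ge\pi$ there.

For the other terms, let $\xi\in Q_h$. Then $M_h\le C/h$ and $h|\xi_n|\ge\pi|n|$, so Cauchy–Schwarz gives

$$M_h^{2s}\Big|\sum_{n\ne0}\hat\theta(h\xi_n)\hat g(\xi_n)\Big|^2\le Ch^{2r}\Big(\sum_{n\neq0}|n|^{-2(l+t)}\Big)\sum_{n\ne0}|\xi_n|^{2t}|\hat g(\xi_n)|^2 .$$

Integrating over $Q_h$ proves (i).

*(ii) For $v\in V_h$, we have $|(A_hv,A_hu_h-Au)|\le C\delta\|A_hv\|$.*

Since $(A_hv,A_hu_h)=\langle v,\Theta_h*f\rangle$, the inner product in question equals

$$\int\overline{\hat v}\;b\;|\xi|^t\hat u,\qquad\text{where}\quad b=|\xi|^{-r}\big(|\xi|^s\hat\Theta(h\xi)-\mathbf 1_{Q_h}M_h^s\big).$$

We have $|b|\le Ch^rM_h^s(1+h|\xi|)^{s-k-r}$. This follows from (1) and (10) on $Q_h$. Off $Q_h$ it follows from (7), which needs only $k\ge s$. Since $k+r-s>d/2$, summing over cells as in Lemma 5 gives $\int|b\hat v|^2\le Ch^{2r}\|A_hv\|^2$. Cauchy–Schwarz now proves (ii).

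*(iii) There is $z\in V_h$ with $\|A_hz-Au\|\le C\delta$.*

The function $S_hu$ need not vanish off $\Omega_h$, so we first move $u$ inwards. Write $u=\sum_i\chi_iu$, using a fixed finite partition of unity as in Lemma 2. Lemma 1 with exponent $t$ gives $\|\chi_iu\|_{H^t}\le C\|u\|_{\dot H^t}$.

For a boundary chart, let $a_i$ be a large fixed multiple of its upward unit vector. For an interior piece, let $a_i=0$. Since the boundary is Lipschitz, these choices ensure that, for all $h$ below some $h_0>0$,

$$(\operatorname{supp}\chi_i\cap\overline\Omega)+\{ha_i,\,2ha_i\}+h\operatorname{supp}\theta\ \subset\ \Omega .$$

Let $\tau_i$ be translation by $ha_i$, and put $g=\sum_i(2\tau_i-\tau_i^2)(\chi_iu)$. Then $z=S_hg$ lies in $V_h$, and $\|g\|_{\dot H^t}\le C\|u\|_{\dot H^t}$. Moreover,

$$u-g=\sum_i(1-\tau_i)^2(\chi_iu).$$

The symbol of $(1-\tau_i)^2$ is bounded by $C\min(1,h|\xi|)^2\le C(h|\xi|)^r$. So $\|A(u-g)\|\le C\delta$, and (i) gives (iii). For $h_0\le h\le1$, we may take $z=0$, by Lemma 1.

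*Conclusion.* Put $v=z-u_h\in V_h$. By (iii) and (ii),

$$\|A_hv\|^2=(A_hv,A_hz-Au)+(A_hv,Au-A_hu_h)\le C\delta\|A_hv\|.$$

Using (iii) again, we get $\|A_hu_h-Au\|\le C\delta$. Applying (i) to $u$ finishes the proof. ∎
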